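\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\title{Finite Bases of Admissible $\Pi_2$-Rules: amalgamation, model completion, and the arity of contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The model completion of the theory of contact algebras is known to be finitely axiomatizable. We prove the same for every amalgamable universal theory of Boolean algebras with finitely many additive relations of arity at most three. Each such signature has only finitely many amalgamable theories, all finitely axiomatizable, and their modal systems have finite bases of admissible $\Pi_2$-rules. All these statements fail as soon as one relation has arity four. Without amalgamation, a finite basis need not exist even for an extension of $\mathsf{S^2IC}$.
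\end{abstract}

\maketitle

\section{Introduction}

A $\Pi_2$-rule is an inference rule whose premise contains fresh variables. Over a modal system with a universal modality, such a rule expresses a $\forall\exists$-property of the simple algebras of the system. Bezhanishvili, Carai, Ghilardi and Landi \cite{BCGL} showed that, when the theory of these algebras has a model completion, the admissible rules are those valid in it. For the calculus $\mathsf{S^2IC}$, whose simple algebras are the contact algebras, they proved that the model completion is finitely axiomatizable \cite[Theorem~7.1]{BCGL}, and they deduced that the admissible $\Pi_2$-rules have a finite basis.

Later work has developed the general theory of $\Pi_2$-rules \cite{Alm}, decided admissibility in further logics \cite{AG}, and established the admissibility of particular rules in a modal expansion of $\mathsf{S^2IC}$ \cite{BCGZ}. The finite axiomatizations closest to that of \cite{BCGL} concern posets and semilattices \cite{AB}, some varieties of co-Heyting algebras \cite{DJ}, and Brouwerian semilattices \cite{CG}. Each is tailored to the classes at hand, and we know of no general result for contact relations.

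We consider Boolean algebras with finitely many relations that are additive in each argument, subject to arbitrary universal axioms. These include contact algebras, precontact algebras \cite{DV}, and algebras with contact relations of higher arity in the spirit of \cite{Lip23}. The unary case amounts to Boolean algebras with distinguished ideals, whose $\aleph_0$-categorical members were studied in \cite{MR}. We prove that if all arities are at most three, then \emph{the model completion is finitely axiomatizable whenever it exists}. Moreover, in a given signature it exists for only finitely many theories, and these are themselves finitely axiomatizable (Theorem~\ref{thm:main}).

The bound three is optimal. With one relation of arity four, continuum many theories have a model completion, and one of them is finitely axiomatizable although its model completion is not (Theorem~\ref{thm:four}). Amalgamation cannot be omitted either: the logic of connected contact algebras has no finite basis of admissible $\Pi_2$-rules (Theorem~\ref{thm:conn}).

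The proof studies the dual space of the Fra\"iss\'e limit, which is a projective Fra\"iss\'e limit in the sense of \cite{IS}. In Section~\ref{sec:clusters} we split this space into independent clusters of at most three points. This decomposition, and the counting behind it, are topological analogues of results on cellular and mutually algebraic structures \cite{BL,LT}. In Section~\ref{sec:quotients} we use it to describe all finite quotients of the space. In Section~\ref{sec:axioms} we show that extension axioms of bounded size suffice, reducing to minimal extensions as in \cite{DJ,CG,BCGL}. Section~\ref{sec:counter} contains the counterexamples.

\section{Preliminaries}

Let $\sigma$ be a finite set of relation symbols of positive arity.

\begin{definition}
A \emph{$\sigma$-contact algebra} is a non-degenerate Boolean algebra with an interpretation of each $R\in\sigma$ such that, in each argument, $R(\dots,0,\dots)$ fails and
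\[
R(\dots,a\vee b,\dots)\iff R(\dots,a,\dots)\text{ or }R(\dots,b,\dots).
\]
A \emph{$\sigma$-frame} is a nonempty Stone space $X$ with a closed relation $R^X$ for each $R\in\sigma$.
\end{definition}

A \emph{box} is a finite product of clopen sets, called its \emph{sides}. The clopens of a frame form a $\sigma$-contact algebra, in which $R(a_1,\dots,a_k)$ means that $a_1\times\dots\times a_k$ meets $R^X$. Every $\sigma$-contact algebra arises in this way from its Stone space: let $R^X$ consist of the tuples all of whose box neighbourhoods satisfy $R$. Contact algebras correspond to frames with one reflexive and symmetric binary relation.

Maps act on tuples entrywise. If $B$ is a finite frame, the members of $R^B$ are called \emph{patterns}. A map $f\colon X\to B$ is a \emph{homomorphism} if $f(R^X)\subseteq R^B$ for all $R$. It is \emph{exact} if it is onto and $f(R^X)=R^B$ for all $R$. Neither notion includes continuity. A \emph{quotient map} is a continuous exact map; these are the duals of embeddings of finite algebras. For any map $f$ into a finite set, we regard $f(X)$ as the frame that makes $f$ exact.

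By a \emph{$\sigma$-theory} we mean a consistent universal theory $T$ of $\sigma$-contact algebras, up to equivalence. Such theories are locally finite. They correspond bijectively to the nonempty classes $\cK_T$ of finite frames closed under quotients. The model completion $T^\star$ exists iff $T$ is amalgamable \cite{Lip82,Whe}, that is, iff any two quotient maps $B\to A\leftarrow C$ in $\cK_T$ can be completed to a commutative square of quotient maps in $\cK_T$.

The \emph{extension axiom} of a quotient map $\beta\colon B\to A$ of finite frames is the $\forall\exists$-sentence saying that every quotient map $g\colon X\to A$ equals $\beta h$ for some quotient map $h\colon X\to B$. Its \emph{size} is $|B|$. We use the following standard facts about an amalgamable $T$ (see \cite[Chapter~7]{Hod}). The theory $T^\star$ is axiomatized by $T$ and the extension axioms of the maps in $\cK_T$. Sorting frames by their one-point quotient splits $\cK_T$ into finitely many amalgamation classes. Each has a homogeneous, $\aleph_0$-categorical (possibly finite) Fra\"iss\'e limit, and the theories of these limits are the completions of $T^\star$.

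A $\sigma$-theory $T$ determines a modal system $\cS_T$. It has a universal modality $[\forall]$ and normal operators $\Diamond_R$ satisfying $\Diamond_R(\bar\varphi)\leftrightarrow[\forall]\Diamond_R(\bar\varphi)$. In a simple algebra, $\Diamond_R$ is thus the characteristic function of an additive relation $R$. Each quantifier-free formula $\Phi$ likewise has a modal formula $\Phi^*$ as its characteristic function \cite[Lemma~5.3]{BCGL}. The remaining axioms of $\cS_T$ are the $\Phi^*$ with $\forall\bar x\,\Phi\in T$, so its simple algebras are the models of $T$.

A \emph{$\Pi_2$-rule} $\rho$ infers $G(\bar\varphi)\to\chi$ from $F(\bar\varphi,\bar p)\to\chi$, where the variables $\bar p$ are fresh. It is \emph{admissible} if it yields no new theorems. Its first-order correspondent is
\[
\Pi(\rho):=\forall\bar x,z\,\bigl(G(\bar x)\nleq z\Rightarrow\exists\bar y\;F(\bar x,\bar y)\nleq z\bigr).
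\]
Every sentence $\forall\bar x\exists\bar y\,\Psi$ with $\Psi$ quantifier-free is equivalent to one of this form, with $G=\top$ and $F=\Psi^*$. As in \cite{BCGL}, a \emph{basis} is a minimal set $\Theta$ of admissible rules such that $T\cup\Pi(\Theta)\models\Pi(\rho)$ for all admissible $\rho$.

\begin{lemma}\label{lem:rules}
Let $T$ be a $\sigma$-theory.
\begin{enumerate}
\item A rule with correspondent $\forall\bar x\exists\bar y\,\Psi$ is admissible in $\cS_T$ iff, for every $Y\in\cK_T$ and every valuation of $\bar x$ on $Y$, there are a quotient map $Z\to Y$ in $\cK_T$ and a valuation of $\bar y$ on $Z$ making $\Psi$ true.
\item If $T$ is amalgamable, then $\cS_T$ has a finite basis iff $T^\star$ is finitely axiomatizable over $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem~5.4]{BCGL}, $\rho$ is admissible iff every model of $T$ embeds in a model of $T\cup\{\Pi(\rho)\}$. This implies the condition in (1) by local finiteness, and follows from it by compactness and a union of chains. By \cite[Theorem~5.5]{BCGL}, if $T^\star$ exists then $\rho$ is admissible iff $T^\star\models\Pi(\rho)$. This gives (2), because $T^\star$ has $\forall\exists$-axioms.
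\end{proof}

\section{Clusters}\label{sec:clusters}

In Sections~\ref{sec:clusters}--\ref{sec:axioms}, \emph{all arities in $\sigma$ are at most three}. We fix an amalgamable $T$ such that $\cK_T$ has a single one-point frame. Let $M$ be its Fra\"iss\'e limit, $X$ the dual frame, and $G$ the automorphism group of $X$. Homogeneity says the following.
\begin{itemize}
\item[(H)] If $g,g'$ are continuous maps from $X$ to a finite set, $g(X)=g'(X)$, and $g(R^X)=g'(R^X)$ for all $R\in\sigma$, then $g'=g\gamma$ for some $\gamma\in G$.
\end{itemize}
Hence $G$ has at most $2^{(|\sigma|+1)n^3}$ orbits on the continuous maps $X\to\{1,\dots,n\}$.

\subsection{Types}

Let $\cZ$ be the family of closed subsets of $X$, $X^2$ and $X^3$ that have a finite $G$-orbit. This family is finite. Indeed, a member $Z\subseteq X^m$ is invariant under a normal subgroup of finite index. The orbits of that subgroup on $M^m$ form a $G$-invariant partition with finitely many classes, and there are only finitely many $G$-invariant partitions of $M^m$. Finally, $Z$ is determined by the set of boxes meeting it, which is a union of classes.

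Let $\Gamma$ be the subgroup of $G$ preserving every member of $\cZ$. It is normal and of finite index. Thus:
\begin{itemize}
\item[(F)] A closed subset of $X^m$, $m\le3$, with a finite $\Gamma$-orbit is $\Gamma$-invariant.
\item[(C)] $\Gamma$ has $2^{O(n^3)}$ orbits on the continuous maps $X\to\{1,\dots,n\}$. In particular, a $\Gamma$-invariant function of a fixed number of clopens takes finitely many values.
\end{itemize}
From now on \emph{invariant}, \emph{translate} and \emph{fixed} refer to $\Gamma$. There are finitely many fixed points, and all other points have infinite orbits. We shall use Neumann's lemma \cite{Neu}: if a group acts with all orbits infinite, then any finite set has a translate disjoint from any other given finite set.

The \emph{type} $\tp(\bar x)$ of a tuple of length at most three is the closure of $\Gamma\bar x$, and we say that $\bar x$ \emph{realizes} it. There are finitely many types, $G$ permutes them, and each member of $\cZ$ is a union of types. A nonempty, relatively open, invariant subset of a type contains all its realizations. For $\alpha\colon\{1,\dots,m\}\to\{1,\dots,m'\}$ put $\bar x\alpha=(x_{\alpha(1)},\dots,x_{\alpha(m)})$. By compactness, $\tp(\bar x\alpha)=\tp(\bar x)\alpha$. In products of types we allow the coordinates to be interleaved.

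Fix a continuous map $g_0$ from $X$ onto a finite set under which distinct types have distinct images. If $\gamma\in G$ and $g_0\gamma=g_0$, then $\gamma$ preserves every type, so $\gamma\in\Gamma$.

\subsection{Dependence}

For a tuple $\bar x$ of length one or two, say that $y$ \emph{depends on} $\bar x$ if $\tp(\bar x,y)\neq\tp(\bar x)\times\tp(y)$. A fixed point depends on nothing, and any other point depends on itself.

\begin{proposition}\label{prop:dep}
Only finitely many points depend on a given tuple $\bar x$.
\end{proposition}

\begin{proof}
We argue by induction on the length $m\le2$ of $\bar x$. We may assume that its entries are distinct and not fixed. If the claim fails, there is a type $Z$ realized by $(\bar x,y)$ for infinitely many $y$, with projections $p=\tp(\bar x)$ and $Q=\tp(y)$, such that $Z\neq p\times Q$. Write $Z[\bar z]=\{y:(\bar z,y)\in Z\}$ and call its members the \emph{neighbours} of $\bar z$. For a box $c$, the set $Z[c]=\bigcup_{\bar z\in c}Z[\bar z]$ is closed.

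\smallskip\noindent
\emph{Step 1. If a box $c\times V$ meets $Z$, then $d(c,V):=\sup_{\bar z\in c}|Z[\bar z]\cap V|$ is infinite.}

Otherwise, the points of $Z$ that lie in a box with finite $d$ form a nonempty open invariant subset of $Z$, which contains all realizations. Take realizations $(\bar x,y_1),\dots,(\bar x,y_t)$ and such boxes $c_i\times V_i$ around them. Then $d(\bigcap c_i,\bigcup V_i)$ is finite and at least $t$. As $t$ is arbitrary, this contradicts (C).

\smallskip\noindent
\emph{Step 2. Some box $c$ meeting $p$ satisfies $Z[c']=Z[c]$ for all boxes $c'\subseteq c$ meeting $p$.}

Suppose not. Then there are boxes $c_1\supseteq c_2\supseteq\cdots$ meeting $p$ such that $Z[c_n]$ strictly decreases and the sides of $c_1$ are disjoint. By Step~1, some $\bar x^n\in c_n$ has at least $n$ neighbours outside $Z[c_{n+1}]$. Passing to a subsequence, we may assume that each coordinate of $\bar x^n$ is either constant or injective as a function of $n$. Call the coordinates of the second kind \emph{moving}.

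Fix $s\ge2$ and $t$. We shall find boxes $C^1,\dots,C^s\subseteq c_1$ such that, if $D^j$ is the smallest box containing all $C^{j'}$ with $j'\neq j$, then for every $j$
\begin{equation}\label{eq:private}
\text{some tuple in $C^j$ has at least $t$ neighbours outside $Z[D^j]$.}
\end{equation}
For $n$ in a long finite interval above $t$, choose boxes $U^n$ with $\bar x^n\in U^n\subseteq c_n$. We take the moving sides pairwise disjoint, and the side in a constant coordinate independent of $n$. Let $|U^n|$ be the union of the moving sides of $U^n$. Let $g_1$ record $g_0$ and membership in the constant side, if there is one. By Ramsey's theorem we can retain $3s+4$ of the boxes, renumbered $U^1,\dots,U^{3s+4}$, so that any two subsequences of equal length are conjugate under the stabilizer of $g_1$ in $G$. The number of colours needed here is bounded independently of the interval.

Let $R$ be $X$ or a relation from $\sigma$, and let $S$ be a set of at most $3s$ indices containing $n_1<\dots<n_k$. Consider the following statement: some tuple in $R$ has prescribed $g_1$-values, has prescribed entries in prescribed moving sides of $U^{n_1},\dots,U^{n_k}$, and has its other entries outside $\bigcup_{n\in S}|U^n|$. Its truth depends only on the prescriptions and on the order type of $(S,\bar n)$. Suppose that adding one index to $S$ turned it from true to false. After moving the indices, there would be four choices for the added index, all in the same gap of $S$. A witness for $S$ would then have entries in four disjoint sets, which is impossible. So the truth of the statement depends on the prescriptions alone.

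Let $C^j$ be the smallest box containing $U^j$, $U^{s+j}$ and $U^{2s+j}$. Let $u(x)$ record $g_1(x)$ and, if $x\in|U^n|$ with $n\le3s$, also the residue of $n$ modulo $s$ and the coordinate of the side containing $x$. Every sequence of at most three residues is attained by an increasing sequence in $\{1,\dots,3s\}$. Hence the sets $u(R)$ are unchanged when $1$ is added to all residues. By (H), some $\gamma\in G$ preserves $g_1$ and permutes the $C^j$ cyclically, and $\gamma\in\Gamma$ since it preserves $g_0$. Now \eqref{eq:private} holds for $j=1$: if $U^1$ had the original index $n$, then $D^1\subseteq c_{n+1}$. So it holds for all $j$.

We next use the cover-free families of Kautz and Singleton \cite{KS}. Let $\lambda>12$ be prime and let $\cF$ be the set of graphs of polynomials of degree at most $6$ over $\mathbb F_\lambda$. Two members share at most $6$ points, so no member is covered by two others. Apply \eqref{eq:private} with $s=\lambda^7$ and $t=\lambda$, indexing the boxes by $\cF$. For $F\in\cF$, label the $\lambda$ neighbours obtained as $y_{F,e}$, $e\in F$. These points are all distinct, because $y_{F,e}\in Z[D^{F'}]$ for $F'\neq F$. Choose pairwise disjoint clopens $V_{F,e}\ni y_{F,e}$ that miss $Z[D^F]$.

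Let $C$ be the smallest box containing all $C^F$. A tuple in $C$ lies in $D^F$ for all but at most two $F$. For $\cH\subseteq\cF$ and $e\in\mathbb F_\lambda^2$ put $V_e=\bigcup\{V_{F,e}:e\in F\in\cH\}$. Then, for $F\in\cF$,
\[
F\in\cH\iff\text{some tuple in $C$ has a neighbour in $V_e$ for every $e\in F$.}
\]
Thus $\cH$ is determined by the orbit of $(C,(V_e)_e)$. These clopens are coded by a map into a set of size $3(\lambda^2+1)$. By (C) we get $2^{\lambda^7}\le2^{O(\lambda^6)}$, which is false for large $\lambda$.

\smallskip\noindent
\emph{Step 3. $Z=p\times Q$.}

For $c$ as in Step~2, compactness gives $Z[\bar z]=Z[c]$ for all $\bar z\in p\cap c$. By invariance, the function $\bar z\mapsto Z[\bar z]$ on $p$ is constant near every realization. Put $L=Z[\bar x]$. If $L$ is invariant, then $L\supseteq Q$ and $Z\supseteq\Gamma\bar x\times L$, so $Z=p\times Q$.

Otherwise $L$ has an infinite orbit, by (F). Fix $n$. By Neumann's lemma and the induction hypothesis, there are $\gamma_1,\dots,\gamma_n\in\Gamma$ such that the $\gamma_iL$ are distinct and, if $m=2$, no entry of $\gamma_i\bar x$ depends on an entry of $\gamma_j\bar x$ for $i\neq j$. A pair $(\gamma_ix_1,\gamma_jx_2)$ with $i\ne j$ then has type $\tp(x_1)\times\tp(x_2)\supseteq p$, so it either realizes $p$ or lies outside $p$. Hence every point of $p$ in the finite set $\prod_l\{\gamma_1x_l,\dots,\gamma_nx_l\}$ is a realization. For a small box $c'$ around this set, the number of sets $Z[\bar z]$ with $\bar z\in p\cap c'$ is therefore finite and at least $n$. This contradicts (C). So $Z=p\times Q$, contrary to the choice of $Z$.
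\end{proof}

A \emph{link} is a set of two or three points whose type is not the product of the types of two complementary nonempty subsets. The \emph{clusters} are the connected components of the hypergraph of links on $X$. The group $G$ permutes them, and every fixed point is a cluster by itself.

\begin{proposition}\label{prop:clusters}
\mbox{}
\begin{enumerate}
\item The type of a tuple is the product of the types of its subtuples in the different clusters.
\item Every cluster has at most three points.
\item Let $\bar x$ enumerate a cluster that is not a fixed point. Every box meeting $\tp(\bar x)$ contains infinitely many translates of $\bar x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that the entries are distinct. A tuple meeting several clusters is not a link, so its type is a product. Apply induction to the factors.

(2) Suppose that $F=\{x_1,\dots,x_k\}$, with $k\ge4$, is connected by the links it contains. For a finite set $F'$ let $\dep(F')$ be the finite set of points that depend on a tuple from $F'$. By Neumann's lemma we can successively choose translates $\gamma_jF$, for $j\in\{1,\dots,n\}^k$, such that $\dep(\gamma_jF)$ is disjoint from $\dep(F')$, where $F'$ is the union of the earlier translates.

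Take a link in $F$, of type $p$, and replace each of its points $x_i$ by some $\gamma_jx_i$, not always with the same $j$. The type of the resulting tuple is a product of proper projections of $p$. It strictly contains $p$, so the tuple lies outside $p$. Choose disjoint clopens $U_{j,i}\ni\gamma_jx_i$ so small that the corresponding boxes miss $p$, for all links and all such replacements.

For $\cH\subseteq\{1,\dots,n\}^k$ put $V_{i,l}=\bigcup\{U_{j,i}:j\in\cH,\ j_i=l\}$. By connectedness, $j\in\cH$ iff there are points $z_i\in V_{i,j_i}$ such that $x_i\mapsto z_i$ sends each link in $F$ into its type. This gives $2^{n^k}$ orbits of maps into a set of size $kn+1$, contradicting (C).

(3) Put $r=\tp(\bar x)$. If the claim fails, some translate of $\bar x$ is isolated in $r$, and then all are. Choose $n$ translates that enumerate different clusters. By connectedness, a cluster with more than one point is a link. So by (1), a tuple that mixes the entries of different translates lies outside $r$. A small box around the $n$ translates therefore contains exactly $n$ points of $r$, contradicting (C).
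\end{proof}

A \emph{cluster type} is the type of an enumeration of a cluster. By Proposition~\ref{prop:clusters},
\begin{equation}\label{eq:generate}
\text{every type is a product of types $r\alpha$, with $r$ a cluster type.}
\end{equation}
Also, if two tuples have total length at most three and the only clusters they both meet are fixed points, then their joint type is the product of their types. By Neumann's lemma this can always be arranged by translating one of them. So a product of types of total arity at most three is a type.

\section{Continuous Quotients}\label{sec:quotients}

Let $\tau$ be the signature with one symbol for each type. We now view $X$ as a $\tau$-frame, and write $M^+$ for the corresponding expansion of $M$.

\begin{definition}
A finite $\tau$-frame $B$ is \emph{coherent} if every $p^B$ is nonempty, the unary relations cover $B$, and
\[
p\subseteq q\Rightarrow p^B\subseteq q^B,\qquad (p\alpha)^B=p^B\alpha,\qquad (p\times q)^B=p^B\times q^B
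\]
whenever the arities involved are at most three.
\end{definition}

Quotients of coherent frames are coherent, and so is $f(X)$ for every map $f$ into a finite set. Let $B$ be coherent. For a fixed point $d$, the set $\{d\}^B$ is a singleton, because $\{d\}\times\{d\}$ is the diagonal of $\{d\}$. By Proposition~\ref{prop:clusters}(1), a map $f\colon X\to B$ is a homomorphism iff $f(\bar x)\in\tp(\bar x)^B$ for every cluster $\bar x$. Thus homomorphisms can be defined one cluster at a time. By \eqref{eq:generate}, a homomorphism is exact iff it attains all patterns of all cluster types.

Maps defined in this way are usually discontinuous. The next theorem replaces them by continuous ones.

\begin{theorem}\label{thm:continuous}
Let $f\colon X\to B$ be exact, and let $\beta\colon B\to A$ be a map such that $g=\beta f$ is continuous. Then there is a quotient map $h\colon X\to B$ with $\beta h=g$.
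\end{theorem}

\begin{proof}
We construct two partial solutions and use homogeneity to make them agree on their overlap.

\smallskip\noindent
\emph{Step 1. Adjusting $f$ near the unary types.}
Fix a finite union of clusters $W$ on which $f$ already attains all patterns. Let $Q_1,\dots,Q_n$ be the unary types. We choose clopens $O_i\supseteq Q_i$ in turn, writing $\nu_i(x)$ for the record of $g(x)$, $g_0(x)$ and the membership of $x$ in $O_1,\dots,O_i$. We require that $O_i\cap W\subseteq Q_i$, and that
\begin{itemize}
\item[$(\ast)_i$] for every type $p$ and every $\bar z\in p$ there is $\bar z'\in p$ such that $\nu_{i-1}(\bar z')=\nu_{i-1}(\bar z)$, and $z'_l\in Q_i$ whenever $z_l\in O_i$.
\end{itemize}
There are finitely many types, $\nu_{i-1}$-values and sets of positions, so by compactness every sufficiently small $O_i$ will do. Put $\nu=\nu_n$.

Starting from a cluster $\bar x$ outside $W$, apply $(\ast)_n,\dots,(\ast)_1$, each time with $p$ the type of the current tuple. An entry that has been moved into $Q_i$ stays there, since $Q_i$ is closed and invariant. We end with $\bar y\in\tp(\bar x)$ such that $g(\bar y)=g(\bar x)$, and $y_l\in Q_i$ whenever $x_l\in O_i$. Redefine $f(\bar x)$ to be the original value $f(\bar y)$. The new $f$ is still exact with $\beta f=g$, and now $f(O_i)\subseteq Q_i^B$.

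Let $E$ be the coherent frame $(f,\nu)(X)$, and write its points as $e=(e^f,e^\nu)$. For every unary type $Q$ we have
\begin{equation}\label{eq:pure}
e\in Q^E,\quad e'\in E,\quad e'^{\,\nu}=e^\nu\quad\Longrightarrow\quad e'^{\,f}\in Q^B.
\end{equation}

\smallskip\noindent
\emph{Step 2. Levels.}
We call the second component of a point of $E\times\{0,1,2,3\}$ its \emph{level}. For a type $p$, let $p^\sharp$ be the set of tuples $((e_i,\ell_i))_i$ that have a \emph{witness}, that is, a tuple $\bar z\in p$ such that
\begin{itemize}
\item $\bar e\in\tp(\bar z)^E$, and
\item $|\ell_i-\ell_k|\le1$ whenever $z_i$ and $z_k$ lie in the same cluster and are not fixed.
\end{itemize}
Clearly $p\subseteq q$ implies $p^\sharp\subseteq q^\sharp$. Also $p^\sharp\times q^\sharp\subseteq(p\times q)^\sharp$, because one witness can be translated away from the other, as at the end of Section~\ref{sec:clusters}.

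For each cluster type $r$ other than a fixed point, and each $((e_i,\ell_i))_i\in r^\sharp$, choose a cluster $\bar w$ of type $r$ with $\nu(w_i)=e_i^\nu$. By Proposition~\ref{prop:clusters}(3) these clusters can be taken distinct. Give $w_i$ the label $(e_{w_i},\ell_{w_i})=(e_i,\ell_i)$. Give each fixed point $d$ the label $((f(d),\nu(d)),1)$. Let $W'$ be the finite set of labelled points.

\smallskip\noindent
\emph{Step 3. Two partial solutions.}
Let $[\,\cdot\,]_0$ replace each $(e,0)$ by $(e^\nu,0)$ and leave the other levels unchanged. Define $[\,\cdot\,]_3$ in the same way for level $3$. For $j=0,\dots,3$ we construct a continuous map $\varphi_j$ on $X$, whose $\nu$-component is $\nu$, such that
\[
\varphi_j(p)\subseteq[p^\sharp]_0\ \text{ for all types $p$},\qquad
\varphi_j(w)=[(e_w,\min(\ell_w,j))]_0\ \text{ for all $w\in W'$}.
\]
Put $\varphi_0(x)=(\nu(x),0)$. Given $\varphi_j$, let $\varphi_{j+1}$ take the value required at $w$ throughout a small clopen neighbourhood $U_w$ of each $w\in W'$, and let it agree with $\varphi_j$ elsewhere.

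Suppose that the inclusion for some $p$ failed for arbitrarily small $U_w$. By compactness and the continuity of $\varphi_j$, there would be $\bar x\in p$ and a set $I$ of positions, with $x_i\in W'$ for $i\in I$, having the following property: using the new values at the positions in $I$, and $\varphi_j$ at the others, gives a tuple outside $[p^\sharp]_0$.

Split $\bar x$ into its subtuples $\bar x'$ in the different clusters. If $\bar x'$ is outside $W'$, its tuple of values lies in $[\tp(\bar x')^\sharp]_0$ by induction. Otherwise $\bar x'=\bar w\alpha$ for a labelled cluster $\bar w$, whose labels have a witness $\bar z$. Each level has been truncated at $j$ or at $j+1$. Two numbers that differ by at most $1$ still do so after such truncations, so $\bar z\alpha$ is a witness, and again the values lie in $[\tp(\bar x')^\sharp]_0$. Multiplying over the clusters, the whole tuple of values lies in $[\tp(\bar x)^\sharp]_0\subseteq[p^\sharp]_0$, a contradiction.

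Put $\varphi=\varphi_3$. Reversing the order of the levels gives a continuous $\psi$, whose $\nu$-component is $\nu$, with $\psi(p)\subseteq[p^\sharp]_3$ for all $p$ and $\psi(w)=[(e_w,\ell_w)]_3$ on $W'$.

\smallskip\noindent
\emph{Step 4. Gluing.}
The maps $[\varphi]_3$ and $[\psi]_0$ agree on the fixed points. By the choice of $W'$, both send every other cluster type $r$ onto $[[r^\sharp]_0]_3$. By \eqref{eq:generate} they have the same image on every type. So (H) gives $\gamma\in G$ with $[\psi]_0\gamma=[\varphi]_3$. Comparing $\nu$-components we get $\nu\gamma=\nu$, so $\gamma\in\Gamma$. Replace $\psi$ by $\psi\gamma$, which preserves the inclusions $\psi(p)\subseteq[p^\sharp]_3$.

Now $\varphi$ and $\psi$ give each $x$ the same level. The map $\varphi$ assigns to $x$ a point of $E$ unless this level is $0$, and $\psi$ does so unless it is $3$. On levels $1$ and $2$ they agree. Let $h(x)$ be the $B$-component of the point assigned. Then $h$ is continuous and $\beta h=g$. It attains every pattern of every cluster type, on a cluster in $W'$ whose levels are all $1$.

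It remains to show that $h(\bar x)\in p^B$ for $\bar x\in p$. If level $0$ does not occur in $\bar x$, use $\varphi$; if level $3$ does not occur, use $\psi$. Suppose that both occur. \emph{There is at most one further entry}, so by symmetry we may assume that $x_1$ has level $0$ and all other entries have level at least $2$. Write $\varphi(\bar x)=[((e_i,\ell_i))_i]_0$, with witness $\bar z\in p$. Then $z_1$ is fixed or shares its cluster with no other entry. So $\tp(\bar z)=Q\times q$ with $e_1\in Q^E$ and $(e_i)_{i>1}\in q^E$. We have $h(x_i)=e_i^f$ for $i>1$, and $h(x_1)\in Q^B$ by \eqref{eq:pure}. Hence $h(\bar x)\in Q^B\times q^B\subseteq p^B$.
\end{proof}

\begin{corollary}\label{cor:coherent}
The finite quotients of the $\tau$-frame $X$ are exactly the coherent frames. Moreover, $M^+$ satisfies the extension axiom of every quotient map $\beta\colon B\to A$ of coherent frames.
\end{corollary}

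\begin{proof}
Let $g\colon X\to A$ be a quotient map. For each cluster $\bar x$ choose $f(\bar x)\in\tp(\bar x)^B$ over $g(\bar x)$. By Proposition~\ref{prop:clusters}(3) we can use every pattern of every cluster type, so that $f$ is exact. Theorem~\ref{thm:continuous} now gives the extension axiom. Taking $A$ to be a point gives the first statement.
\end{proof}

\section{Finite Axiomatization of $T^\star$}\label{sec:axioms}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let all arities in $\sigma$ be at most three.
\begin{enumerate}
\item For every amalgamable $\sigma$-theory $T$, the model completion $T^\star$ is finitely axiomatizable, and $\cS_T$ has a finite basis of admissible $\Pi_2$-rules.
\item Every amalgamable $\sigma$-theory is finitely axiomatizable.
\item There are only finitely many amalgamable $\sigma$-theories.
\end{enumerate}
\end{theorem}

There are finitely many one-point frames, and quantifier-free sentences distinguish them. So it suffices to treat the theories $T$ of Section~\ref{sec:clusters}.

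Let $\Sigma_0$ consist of the axioms of $\tau$-contact algebras and the sentences expressing coherence. For instance, $(p\alpha)^B=p^B\alpha$ is expressed by $(p\alpha)(\bar a)\Leftrightarrow p(\bar c)$, where $c_j$ is the meet of the $a_i$ with $\alpha(i)=j$. Thus $\Sigma_0$ is a finite set of universal sentences in at most four variables, and the duals of its finite models are the coherent frames. Let $\Sigma_N$ be $\Sigma_0$ together with the extension axioms of size at most $N$ for coherent frames. By Corollary~\ref{cor:coherent}, $M^+\models\Sigma_N$.

\begin{lemma}\label{lem:lift}
Let $X'$ be the dual of a model of $\Sigma_N$, and let $u\colon X'\to E$ be a quotient map. Let $B$ be coherent with $|E|\,|B|\le N$, and call some of the pairs in $E\times B$ \emph{allowed}. Suppose that for every $p$ and every $\bar e\in p^E$ there is $\bar b\in p^B$ with all $(e_i,b_i)$ allowed. Then there is a continuous homomorphism $h\colon X'\to B$ with all $(u(x),h(x))$ allowed.

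Moreover, given one cluster type $r$ and one such pair $\bar e\in r^E$, $\bar b\in r^B$, we can arrange that $u(\bar x)=\bar e$ and $h(\bar x)=\bar b$ for some $\bar x\in r^{X'}$.
\end{lemma}

\begin{proof}
Take a quotient map $u_0\colon X\to E$. Define a homomorphism $f\colon X\to B$ one cluster at a time, using allowed values, and giving the value $\bar b$ to one cluster of type $r$ in $u_0^{-1}(\bar e)$. Apply to $u$ the extension axiom of the projection $(u_0,f)(X)\to E$.
\end{proof}

\begin{proposition}\label{prop:bounded}
For large $N$, the set $\Sigma_N$ axiomatizes the complete theory of $M^+$.
\end{proposition}

\begin{proof}
Let $X'$ be the dual of a model of $\Sigma_N$. By back-and-forth, it suffices to verify all extension axioms in $X'$. Every quotient map of finite frames factors into maps that identify two points. So let $g\colon X'\to A$ and $\beta\colon B\to A$ be quotient maps with $B$ coherent, where $A=A^-\sqcup\{a\}$, $B=A^-\sqcup\{a_1,a_2\}$, and $\beta$ identifies $a_1$ with $a_2$. A \emph{lift} is a continuous map $h\colon X'\to B$ with $\beta h=g$. We need an exact lift.

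The \emph{profile} of $o\in A^-$ records, for each $p$, which tuples having one entry $o$ and all other entries in $\{a_1,a_2\}$ belong to $p^B$. The number of profiles has a bound $P$ that depends only on $\tau$. We take $N=8(P+14)^2$. For $S\subseteq A^-$, let $A_S$ and $B_S$ be the quotients of $A$ and $B$ that identify the points of $A^-\setminus S$ with equal profiles. Let $g_S\colon X'\to A_S$ be the induced map. Lifts of $g_S$ to $B_S$ and lifts of $g$ to $B$ are both just clopen splittings of $g^{-1}(a)$, and we identify them. We shall only use $A_S$ and $B_S$ with $|S|\le12$, so they have at most $P+14$ points.

For $j=1,2$, let $Y_j(S)$ be the closed set of those $x\in g^{-1}(a)$ with the following property: $x$ is an entry of some $\bar x\in p^{X'}$ whose other entries lie in $g^{-1}(S)$, and giving $x$ the value $a_{3-j}$ produces a tuple outside $p^B$. Put $Y_j=Y_j(A^-)$, which is the union of the $Y_j(S)$ with $|S|\le2$. We have:
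\begin{enumerate}
\item[(a)] a lift that is a homomorphism to $B_S$ has the value $a_j$ on $Y_j(S)$;
\item[(b)] a lift is a homomorphism to $B$ iff it is a homomorphism to $B_\emptyset$ and has the value $a_j$ on $Y_j$ for $j=1,2$.
\end{enumerate}
For (b), tuples with no entry in $g^{-1}(a)$ impose no condition. Those with at most one entry outside $g^{-1}(a)$ are handled by the profiles. As the arity is at most three, the remaining tuples have exactly one entry in $g^{-1}(a)$, and they are handled by the $Y_j$.

\smallskip\noindent
\emph{Step 1. Some lift is a homomorphism to $B$.}
Let $\bar x\in p^{X'}$. Choose $S$ with $|S|\le12$ such that each entry of $\bar x$ in $Y_j$ lies in $Y_j(S)$. The extension axiom of $B_S\to A_S$, together with (a), gives a pattern in $p^{B_\emptyset}$ over $g_\emptyset(\bar x)$ that assigns $a_j$ to the entries in $Y_j$. In particular, $Y_1\cap Y_2=\emptyset$.

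There are finitely many types, $g_\emptyset$-values and partial assignments. By compactness, such patterns therefore still exist for all $p$ and $\bar x$ when the $Y_j$ are replaced by sufficiently small disjoint clopens $V_j$ with $Y_j\subseteq V_j\subseteq g^{-1}(a)$. Apply Lemma~\ref{lem:lift} with target $B_\emptyset$, where $u$ records $g_\emptyset$ and membership in $V_1,V_2$. The allowed values are those over $g_\emptyset$ that equal $a_j$ on $V_j$. Now use (b).

\smallskip\noindent
\emph{Step 2. Adding a pattern.}
Let the lift $h$ be a homomorphism to $B$, let $r$ be a cluster type, and let $\bar b\in r^B$. We find another such lift that attains $\bar b$ and all patterns attained by $h$. By \eqref{eq:generate}, finitely many repetitions then give an exact lift. We may assume that $r$ is not a fixed point, since otherwise $h$ already attains $\bar b$.

Let $W\subseteq X'$ be a finite set on which $h$ attains all its patterns. Let $c$ be the box $g^{-1}(\beta\bar b)$, which meets $r^{X'}$. We claim that some $\bar x\in r^{X'}\cap c$ has no entry in $W$, and has $x_i\notin Y_j$ whenever $b_i=a_{3-j}$.

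If not, $r^{X'}\cap c$ is covered by finitely many closed sets. Each has the form $\{\bar x:x_i=w\}$, or the form $\{\bar x:x_i\in Y_j(S')\}$ with $|S'|\le2$ and $b_i=a_{3-j}$. One of them must contain $r^{X'}\cap c'$ for some box $c'\subseteq c$ meeting $r^{X'}$.

Consider the first form. The sides of $c'$ generate a partition of $X'$ with at most $8$ parts, whose frame is also a quotient of $X$. In $X$, by Proposition~\ref{prop:clusters}(3), some clopen separates the $i$-th entries of two tuples of $r$ in the corresponding box. An extension axiom of size at most $16$ transfers this to $X'$, a contradiction.

For the second form, let $S$ consist of $S'$ and the entries of $\bar b$ in $A^-$. Let $u$ record $g_S$ and membership in the sides of $c'$, and allow all values in $B_S$ over $g_S$. Lemma~\ref{lem:lift} gives a lift that is a homomorphism to $B_S$ and takes the value $\bar b$ on a tuple in $r^{X'}\cap c'$. This contradicts (a), and the claim follows.

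Take $\bar x$ as in the claim. Choose clopens $V_j$ with
\[
Y_j\cup\bigl(W\cap h^{-1}(a_j)\bigr)\subseteq V_j\subseteq h^{-1}(a_j),\qquad x_i\notin V_j\text{ whenever }b_i=a_{3-j}.
\]
Let $S$ be the set of entries of $\bar b$ in $A^-$. Let $u$ record $g_S$ and membership in $V_1,V_2$, and allow the values in $B_S$ over $g_S$ that equal $a_j$ on $V_j$. The map $h$ shows that the hypothesis of Lemma~\ref{lem:lift} holds, and $\bar b$ is allowed for $u(\bar x)$. We obtain a lift that attains $\bar b$ and agrees with $h$ on $W$. By (b) it is a homomorphism to $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $\bar a$ list the fibres of $g_0$. The stabilizer of $\bar a$ in $G$ preserves all types. By $\aleph_0$-categoricity, the relations of $M^+$ are therefore definable in $M$ with parameters $\bar a$. Conversely, each $R\in\sigma$ is a disjunction of symbols of $\tau$. Consider the sentence saying that, for some $\bar a$, the relations so defined satisfy $\Sigma_N$ and each $R\in\sigma$ is the appropriate disjunction. It holds in $M$. By Proposition~\ref{prop:bounded} all its models are elementarily equivalent to $M$, so it axiomatizes $T^\star$. Lemma~\ref{lem:rules}(2) gives the finite basis.

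(2) An \emph{expansion} of a $\sigma$-contact algebra is a model of $\Sigma_0$ on the same Boolean algebra in which each $R\in\sigma$ is the appropriate disjunction. By Corollary~\ref{cor:coherent}, a finite algebra satisfies $T$ iff it has an expansion. If it is dual to a quotient $g\colon X\to Y$, then by (H) its expansions are exactly those given by $p^Y=g(\gamma p)$ for $\gamma\in G$. So there are at most $k=[G:\Gamma]$ of them. By the extension axioms of $T^\star$, each extends to any larger finite model of $T$.

Suppose that all subalgebras of $M'$ with at most $4k$ generators satisfy $T$. Starting from $\{0,1\}$, adjoin four elements as long as this can increase the number of expansions. After at most $k-1$ steps we reach a subalgebra $M_0$ where it cannot. A fixed expansion of $M_0$ then extends uniquely to every subalgebra generated over $M_0$ by at most four elements. By uniqueness these extensions are compatible, and they define relations on $M'$. The conditions on an expansion have at most four variables, so we obtain an expansion of $M'$. Hence $M'\models T$. Thus $T$ is axiomatized by its universal consequences in $4k$ variables, which are finitely many up to equivalence.

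(3) The class $\cK_T$ consists of the reducts of the coherent frames. It is determined by the set of types, with their arities, inclusions, products and operations $p\mapsto p\alpha$, and by the decompositions of the $R\in\sigma$. By \eqref{eq:generate} it therefore suffices to bound the number of cluster types in terms of $\sigma$.

By (H), the number of $G$-orbits of boxes with at most three sides is so bounded. Hence so is the number of closed $G$-invariant relations of arity at most three. Distinct $G$-conjugate types are incomparable, because their orbit is finite. So a $G$-orbit of types is determined by its union, and the number of these orbits is bounded.

Let $r_1,\dots,r_n$ be an orbit of cluster types, realized by distinct clusters $\bar x^1,\dots,\bar x^n$. Then $\bar x^i\notin r_l$ for $l\neq i$. A tuple mixing the entries of different $\bar x^i$ lies in no $r_l$. Indeed, its type is a product of conjugates of proper projections of $r_l$. If this product were contained in $r_l$, each factor would equal the corresponding projection, and $r_l$ would be a product. So a small box around $\bar x^1,\dots,\bar x^j$ meets exactly $j$ of the $r_l$. This gives $n$ different $G$-orbits of boxes, and $n$ is bounded.
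\end{proof}

\begin{example}\label{ex:pullback}
Given quotient maps $B\to A\leftarrow C$, let a tuple of the pullback $B\times_AC$ lie in $R$ iff both of its projections do. The two projections are then quotient maps. So the theory of all $\sigma$-contact algebras is amalgamable, and it remains so under any axioms preserved by pullbacks. These include reflexivity, symmetry under permutations of the arguments, and inclusions between relations. Theorem~\ref{thm:main} thus covers contact algebras, precontact algebras, and their versions with several binary or ternary relations.
\end{example}

\section{Counterexamples}\label{sec:counter}

\subsection{Arity four}

\begin{theorem}\label{thm:four}
Let $\sigma$ contain a symbol of arity at least four.
\begin{enumerate}
\item There is a finitely axiomatizable amalgamable $\sigma$-theory $T$ such that $T^\star$ is not finitely axiomatizable and $\cS_T$ has no finite basis of admissible $\Pi_2$-rules.
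\item There are $2^{\aleph_0}$ amalgamable $\sigma$-theories.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\sigma=\{R\}$ with $R$ of arity four: in general, make the other relations empty and the extra coordinates unconstrained. For a set $Y$ put
\[
D(Y)=\{(y,y',u,u')\in Y^4: y=y'\text{ or }u=u'\}.
\]
Let $T$ be given by the axiom
\[
a\wedge b\neq0\ \&\ c\neq0\ \&\ d\neq0\ \Rightarrow\ R(a,b,c,d)\ \&\ R(c,d,a,b).
\]
Its finite frames are those with $D(Y)\subseteq R^Y$. They are closed under the pullbacks of Example~\ref{ex:pullback}, so $T$ is amalgamable. In such a pullback $B\times_AC$ the following holds, since both projections of the tuples concerned lie in $D$.
\begin{itemize}
\item[$(\dagger)$] If $y,y'$ have the same image in $B$, and $u,u'$ have the same image in $C$, then $(y,y',u,u')$ and $(u,u',y,y')$ lie in $R$.
\end{itemize}

(1) Let $\chi$ be a continuous map from a frame onto a finite set. Call a clopen $U$ \emph{$\chi$-closed} if there is no $(y,y',u,u')\in R$ with $y\in U$, $y'\notin U$ and $\chi(u)\neq\chi(u')$. This is a quantifier-free condition on $U$ and the fibres of $\chi$.

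In a model of $T^\star$, every $\chi$ has a $\chi$-closed set other than $0$ and $1$. To see this, let $A$ be the image frame of $\chi$. Let $B$ consist of two disjoint copies of $A$, with $R^B$ the union of $D(B)$ and the two copies of $R^A$. Apply the extension axiom of $B\to A$, and let $U$ be the preimage of one copy.

Fix $n\ge2$. We construct a model of $T$ that satisfies the extension axioms of all $B\to A$ with $|A|<n$, but fails this property. Let $Y_0$ have $n$ points and the full relation. We build quotient maps $Y_0\leftarrow Y_1\leftarrow\cdots$ in $\cK_T$, and write $\chi$ for the maps to $Y_0$. At stage $i$ we consider quotient maps $g\colon Y_i\to A$ and $B\to A$ in $\cK_T$ with $|A|<n$, and put $Y_{i+1}=Y_i\times_AB$. With the usual bookkeeping, the union of the dual algebras satisfies all the required extension axioms.

We show by induction that $Y_i$ has no nontrivial $\chi$-closed subset. This is clear for $Y_0$. Since $|A|<n$, two points of $Y_i$ have the same image under $g$ and different images under $\chi$. They lift to points $u,u'\in Y_{i+1}$ with the same image in $B$. By $(\dagger)$, a $\chi$-closed subset of $Y_{i+1}$ is then the preimage of a subset of $Y_i$. That subset is $\chi$-closed because $Y_{i+1}\to Y_i$ is exact, so it is trivial.

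Thus no finite set of extension axioms implies $T^\star$ over $T$. Compactness and Lemma~\ref{lem:rules}(2) give (1).

(2) We forbid the members of an antichain, as in Henson's construction \cite{Hen}. Call an ordered pair \emph{proper} if its entries differ. Call a frame \emph{asymmetric} if there are no proper pairs $e,e'$, possibly equal, with both $(e,e')$ and $(e',e)$ in $R$. For $n\ge2$, linearly order the proper pairs of an $n$-element set $H_n$, and put
\[
R^{H_n}=D(H_n)\cup\{(e,e'):e<e'\}.
\]
This frame is asymmetric. Suppose that a quotient map identifies distinct points $i,j\in H_n$ and sends some $l$ elsewhere. The pairs $(i,l)$ and $(j,l)$ are comparable and have the same proper image, so the quotient is not asymmetric. Hence no $H_n$ is a quotient of another.

For $I\subseteq\{2,3,\dots\}$, let $\cK_I$ consist of the frames in $\cK_T$ that have no quotient $H_n$ with $n\in I$. These classes are nonempty and closed under quotients. They are distinct, since $H_n\in\cK_I$ iff $n\notin I$. By $(\dagger)$ and asymmetry, every quotient map $B\times_AC\to H_n$ factors through $B$ or through $C$, and the induced map is again a quotient map. So each $\cK_I$ is closed under pullbacks, and is therefore amalgamable.
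\end{proof}

\subsection{Without amalgamation}

A contact algebra is \emph{connected} if every $a\neq0,1$ is in contact with $\neg a$. The corresponding system extends $\mathsf{S^2IC}$ by one axiom, and its finite frames are the connected reflexive graphs. The winding number argument below parallels the work of Eagle and Lau \cite{EL} on co-existentially closed continua.

\begin{theorem}\label{thm:conn}
The system of connected contact algebras has no finite basis of admissible $\Pi_2$-rules.
\end{theorem}

\begin{proof}
Let $C_n$, $n\ge4$, be the reflexive $n$-cycle. A homomorphism between such cycles has a winding number, and winding numbers multiply under composition. For a prime $\lambda$, consider the $\forall\exists$-sentence saying that every continuous homomorphism to $C_4$ lifts continuously along the covering $C_{4\lambda}\to C_4$. Its rule is admissible by Lemma~\ref{lem:rules}(1): if $Y$ is a finite connected graph mapped to $C_4$, then any component of $Y\times_{C_4}C_{4\lambda}$ has $Y$ as a quotient.

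Take finitely many admissible rules, with correspondents $\forall\bar x\exists\bar y\,\Psi$ in at most $v$ variables, and choose $\lambda>2^v$. Consider one of these rules, a cycle $Y$, and a valuation of $\bar x$ on $Y$. We claim that $\Psi$ can be satisfied on a cycle $Y'$ with a quotient map $Y'\to Y$ whose winding number is prime to $\lambda$.

Apply Lemma~\ref{lem:rules}(1) to a path that winds $2^v$ times around $Y$. We get a connected graph $Z$ over this path, with a valuation satisfying $\Psi$. Let $Z'$ be the quotient of $Z$ that identifies points having the same image in $Y$ and the same truth values for $\bar x,\bar y$. Then $\Psi$ holds in $Z'$.

A walk in $Z$ from one end of the path to the other passes over all $2^v+1$ copies of the base point of $Y$. Two such visits, over different copies, have the same truth values. This gives a closed walk in $Z'$ whose winding number $d$ around $Y$ satisfies $1\le|d|\le2^v$. Add excursions that go out and return the same way, until all edges of $Z'$ are traversed. The resulting closed walk is a quotient map from a cycle $Y'$ onto $Z'$, and the claim follows.

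Starting from $C_4$ and iterating, we obtain a chain of cycles. The union of the dual algebras is connected and satisfies the correspondents of all the given rules. If its initial map to $C_4$ lifted to $C_{4\lambda}$, the lift would be defined on some cycle of the chain. The winding number of that cycle over $C_4$ would be divisible by $\lambda$, which it is not. So the given rules do not derive the admissible rule for $\lambda$.
\end{proof}

\section{Conclusions}

Theorems~\ref{thm:main} and~\ref{thm:four} settle, for every finite signature of additive relations, whether all amalgamable theories have finitely axiomatizable model completions: this holds exactly when the arities are at most three. The same threshold governs finite bases of admissible $\Pi_2$-rules, and it separates finitely many amalgamable theories from continuum many.

Our axioms are far less economical than the three axioms found in \cite{BCGL} for contact algebras, and it would be useful to know the least size of extension axioms that suffices. We also leave open which theories of arity four have a finitely axiomatizable model completion. Finally, all operators considered here take only the values $0$ and $1$ in simple algebras. We do not know whether a finite basis exists for every locally tabular system with a universal modality, arbitrary unary operators, and amalgamable simple algebras.

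\end{document}
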